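\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pia}{\pi_1^{\A^1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{constr}[lemma]{Construction}
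\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Non-solvability of $\A^1$-fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\A^1$-fundamental group of a smooth projective rational complex variety need not be nilpotent or solvable, and that it often satisfies no group law at all. For smooth proper toric varieties we prove a dichotomy: the group is metabelian or satisfies no law, according to an explicit condition on the fan. For an $\A^1$-connected smooth projective complex variety of dimension at most three, a law forces the cohomology ring to be a complete intersection generated by divisor classes. The proofs use a Magnus expansion with coefficients in Milnor $K$-theory or in logarithmic forms.
\end{abstract}

\maketitle
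\tableofcontents

\section{Introduction}

In the homotopy theory of Morel and Voevodsky \cite{MV}, a pointed smooth variety $X$ over a perfect field $k$ has a fundamental group $\pia(X)$, which is a Nisnevich sheaf of groups. Morel proved that this sheaf is strongly $\A^1$-invariant \cite[Thm.~1.9]{Mor}. The condition imposes many commutation relations, as one sees already on free objects. The free strongly $\A^1$-invariant sheaf of groups on $\G_m$ is $\pia(\P^1)$, and it is nilpotent of class two. The one on $\G_m\wedge\G_m$ is the abelian sheaf $\K_2^{MW}$ \cite[Thms.~7.20, 7.29]{Mor}. Asok has recently shown that the one on $\G_m^{\wedge n}$ is nilpotent of class at most three for every $n$ \cite{Aso26}. Split flag varieties also have solvable $\A^1$-fundamental groups \cite{AFH,MS}.

For other varieties, the van Kampen theorem gives presentations. These were worked out by Asok and Morel for rational surfaces \cite{AM} and by Wendt for toric varieties \cite{Wen}; see also \cite{Aso13}. They involve free products formed among strongly $\A^1$-invariant sheaves, and the examples above show that such a presentation does not by itself reveal the size of the group. Over the real numbers one can compare with the fundamental group of the real locus. Over $\C$ the corresponding test gives nothing, since a smooth proper $\A^1$-connected variety is simply connected.

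Asok asks which restrictions the $\A^1$-homotopy sheaves of an $\A^1$-connected smooth scheme must satisfy \cite[Question~21]{Aso26}. In this paper we settle one concrete form of that question: \emph{is $\pia(X)$ nilpotent, or at least solvable, when $X$ is smooth, proper and $\A^1$-connected?} Nilpotence is the basic hypothesis in the localization theory of Asok, Fasel and Hopkins \cite{AFH}. We are not aware of an earlier answer over an algebraically closed field.

The answer is negative in a strong sense. Call a group, or a sheaf of groups, \emph{lawless} if no non-trivial word vanishes identically on it. A lawless group is not virtually solvable. Our first result treats all smooth proper toric varieties. A \emph{missing edge} of a fan is a pair of rays which do not span a cone of the fan.

\begin{thm}[see Theorem \ref{thm:toric}]\label{intro:toric}
Let $X$ be a smooth proper split toric variety over an infinite perfect field. If the missing edges of its fan are pairwise disjoint, then $\pia(X)$ is metabelian. Otherwise $\pia(X)$ is lawless.
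\end{thm}

The first assertion follows from the excision theorem of Asok and Doran \cite{AD}, and the new part is the second. The smallest case is the blow-up of $\P^2$ in two points. The same phenomenon occurs in every $\A^1$-connected birational class of dimension at least two.

\begin{thm}[see Theorem \ref{thm:blowup}]\label{intro:blowup}
Let $X$ be an $\A^1$-connected smooth projective complex variety of dimension at least two. The blow-up of $X$ in two distinct points has lawless $\A^1$-fundamental group. If $b_2(X)\geq2$, one point is enough.
\end{thm}

In low dimension we need no assumption on the geometry of $X$.

\begin{thm}[see Theorem \ref{thm:low}]\label{intro:low}
Let $X$ be an $\A^1$-connected smooth projective complex variety of dimension $n\leq3$, and suppose that $\pia(X)$ is not lawless. Then $b_3(X)=0$, $b_2(X)\leq n$, and $H^*(X,\C)$ is a complete intersection generated by $H^2(X,\C)$.
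\end{thm}

Thus the only smooth projective rational surfaces with solvable $\A^1$-fundamental group are $\P^2$ and the Hirzebruch surfaces. Every smooth projective rational threefold with non-zero intermediate Jacobian has a lawless one. An example of Picard rank one is a smooth intersection of two quadrics in $\P^5$. In all the lawless cases over $\C$, the abstract group $\pia(X)(\C)$ is already lawless (Corollary \ref{cor:points}).

To prove these results we map $\pia(X)$ to groups of non-commutative power series, in which the coefficient of a word of weight $n$ is a section of a strictly $\A^1$-invariant sheaf $\sR^n$. The idea comes from Magnus' embedding of a free group \cite{Mag}. The first non-abelian case is the Heisenberg extension of $\G_m\times\G_m$ by $\K_2$ used by Bloch \cite{Blo}, and the lifting of representations one central extension at a time is familiar from Sullivan's work \cite{Sul}. Asok studies analogues of the Magnus--Witt theorem for spheres in \cite{Aso26}. The difficulty in the present setting is that the coefficients of positive degree are nilpotent, so that long commutators of given loops tend to vanish. We therefore use independent copies of a few loops, defined over a product of many function fields.

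\subsection*{Notation and conventions}
The base field $k$ is infinite and perfect. Sheaves, torsors and sheaf cohomology refer to the Nisnevich topology on smooth $k$-schemes, unless we say otherwise. The value of a sheaf on a function field, or on an algebraic extension of one, is defined by the usual colimit. If $F$ and $F'$ are function fields of geometrically connected smooth varieties, we write $FF'$ for the fraction field of $F\otimes_kF'$. Base points are rational points and are omitted from the notation. For a complex variety, $H^*(X,\C)$ is singular cohomology.

A group which satisfies a non-trivial law satisfies one in two variables, because every finitely generated free group embeds in the free group of rank two. So we only consider words in two letters.

For smooth proper complex varieties, $\A^1$-connectedness is a birational invariant. It holds for rational varieties and implies rational connectedness \cite[\S2]{AM}.

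\section{Preliminaries on monodromy and coefficients}

\subsection{Monodromy}
A sheaf of groups $G$ is \emph{strongly $\A^1$-invariant} if $BG$ is $\A^1$-local. An abelian sheaf $M$ is \emph{strictly $\A^1$-invariant} if all the spaces $K(M,n)$ are $\A^1$-local. If $G$ is strongly $\A^1$-invariant, a $G$-torsor on $X$, trivialized at the base point, defines a pointed map $X\to BG$. Hence it defines a \emph{monodromy} homomorphism $\pia(X)\to G$, functorial in $X$ and $G$. If $X$ is $\A^1$-connected, its motivic localization is a connected space, and monodromy gives an isomorphism
\begin{equation}\label{eq:hurewicz}
H^1(X,M)\xrightarrow{\ \simeq\ }\Hom(\pia(X),M)
\end{equation}
for every strictly $\A^1$-invariant $M$. See \cite[Ch.~7]{Mor}.

\subsection{Coefficient systems}
\begin{defn}\label{def:coeff}
Let $\Lambda$ be a field of characteristic zero. A \emph{coefficient system} over $\Lambda$ consists of the following data.
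\begin{enumerate}
\item[(i)] A graded-commutative sheaf of $\Lambda$-algebras $\sR=\bigoplus_{n\geq0}\sR^n$, with each $\sR^n$ strictly $\A^1$-invariant.
\item[(ii)] A family of function fields of geometrically connected smooth varieties, called \emph{test fields}, stable under $(F,F')\mapsto FF'$.
\item[(iii)] For each test field $F$, a graded subalgebra $W(F)\subset\sR(F)$ with $W^0(F)=\Lambda$. We require that multiplication $W(F)\otimes_\Lambda W(F')\to\sR(FF')$ be injective, with image in $W(FF')$.
\end{enumerate}
\end{defn}

\begin{example}\label{ex:milnor}
Let $\Lambda=\Q$ and let $\sR^n=\K_n^M\otimes\Q$ be rational unramified Milnor $K$-theory. The test fields are the fields $F=k(t_1,\dots,t_m)$ with their chosen coordinates, and $W(F)$ is generated by the symbols $\{t_i\}$. The symbol $\{t_i,t_i\}$ is torsion, and iterated residues show that the squarefree monomials in the $\{t_i\}$ are linearly independent. So $W(F)$ is an exterior algebra, and (iii) holds.
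\end{example}

\begin{example}\label{ex:log}
Let $k=\Lambda=\C$, and let $\sH^q$ be the sheaf associated with $V\mapsto H^q(V,\C)$. This is a homotopy invariant presheaf with transfers. By Voevodsky's theorems, $\sH^q$ is strictly $\A^1$-invariant, it is also the associated Zariski sheaf, and its Zariski and Nisnevich cohomology groups agree \cite[13.8, 13.9, 22.2]{MVW}.

Let $\sW^q\subset\sH^q$ be the sheaf associated with the last step $F^qH^q(V,\C)$ of the Hodge filtration. Deligne's bigrading of a mixed Hodge structure is functorial and splits the Hodge filtration \cite[\S3.1]{PS}. Hence $\sW^q$ is a direct summand of $\sH^q$, and it is strictly $\A^1$-invariant.

By \cite[3.2.13, 3.2.14]{Del}, $F^qH^q(V,\C)$ is the space of $q$-forms on $V$ with logarithmic poles at infinity. Therefore $\sW=\bigoplus\sW^q$ is a subalgebra of $\Omega^*$. We take $\sR=\sW$, all function fields as test fields, and $W(F)=\sW(F)$. Condition (iii) holds because $\Omega^*_F\otimes_\C\Omega^*_{F'}\to\Omega^*_{FF'}$ is injective.
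\end{example}

In both examples, $\sR(F)\to\sR(E)$ is injective for every finite extension $E/F$.

\begin{lemma}\label{lem:BO}
Let $X$ be an $\A^1$-connected smooth complex variety.
\begin{enumerate}
\item[(i)] There is an isomorphism $H^1(X,\sW^1)\cong H^2(X,\C)$. It sends the image of a line bundle under $d\log\colon\G_m\to\sW^1$ to its first Chern class, up to a fixed non-zero constant.
\item[(ii)] If $x,y\in H^2(X,\C)$ have product zero in $H^4(X,\C)$, then $x\cup y=0$ in $H^2(X,\sW^2)$.
\item[(iii)] If $X$ is projective and $b_3(X)\neq0$, then $H^1(X,\sW^2)\neq0$.
\item[(iv)] If $X$ is projective and $\dim X\leq3$, then $H^2(X,\sW^q)=0$ for all $q\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the multiplicative spectral sequence
\[
E_2^{p,q}=H^p(X,\sH^q)\Longrightarrow H^{p+q}(X,\C)
\]
of Bloch and Ogus \cite{BO}. The groups $E_2^{p,q}$ are computed by the Gersten complexes, and they vanish for $p>q$ and for $q>\dim X$. Since $X$ is $\A^1$-connected and $\sH^q$ is $\A^1$-invariant, we also have $E_2^{0,q}=\sH^q(\C)=0$ for $q>0$. It follows that
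\begin{equation}\label{eq:BO}
H^1(X,\C)=0,\qquad E_2^{1,1}=H^2(X,\C),\qquad E_2^{1,2}=H^3(X,\C),
\end{equation}
and that the edge map $E_2^{2,2}\to H^4(X,\C)$ is injective.

The group $E_2^{1,1}$ is spanned by divisor classes. These lie in its direct summand $H^1(X,\sW^1)$, which proves (i). Assertion (ii) follows from multiplicativity, since $H^2(X,\sW^2)$ is a direct summand of $E_2^{2,2}$.

The coniveau spectral sequence is built from the exact sequences of cohomology with supports. It is therefore a spectral sequence of ind-objects in mixed Hodge structures, and the same holds over every open subset of $X$. Applying the exact functor $F^2$ to the Gersten resolution of $\sH^2$ gives a flasque resolution of $\sW^2$ on $X_{\rm Zar}$. Thus $H^1(X,\sW^2)=F^2H^3(X,\C)$ by \eqref{eq:BO}, and (iii) follows from Hodge symmetry.

For (iv), only the case $q=\dim X=3$ remains. No non-zero differential enters or leaves $E_2^{2,3}$, so this group is a subquotient of $H^5(X,\C)$. The latter is dual to $H^1(X,\C)=0$.
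\end{proof}

\section{The Magnus expansion}

Throughout this section we fix a coefficient system over $\Lambda$.

\begin{constr}\label{constr}
Let $A$ be an associative $\Lambda$-algebra with finitely many generators and monomial relations. We give each generator \emph{length} one and a positive integer \emph{weight}. Write $A_{m,n}$ for the part of length $m$ and weight $n$, and put
\[
\sA_m=\bigoplus_n A_{m,n}\otimes_\Lambda\sR^n\qquad(m\geq1).
\]
The rule $(a\otimes u)(a'\otimes u')=aa'\otimes uu'$ defines associative products $\sA_m\times\sA_{m'}\to\sA_{m+m'}$. Let
\[
U_N=1+\sA_1+\dots+\sA_N
\]
be the sheaf of groups obtained by discarding terms of length greater than $N$. Then $U_1=\sA_1$, and there are central extensions
\begin{equation}\label{eq:central}
1\to\sA_N\to U_N\to U_{N-1}\to1.
\end{equation}
Each $\sA_N$ is strictly $\A^1$-invariant, and $BU_N$ is the fibre of a map $BU_{N-1}\to K(\sA_N,2)$. By induction, $U_N$ is strongly $\A^1$-invariant.
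\end{constr}

\begin{defn}
A class $c\in H^1(X,\sA_1)$ is \emph{integrable} if it lifts to $H^1(X,U_N)$ for every $N$.
\end{defn}

\begin{lemma}\label{lem:obstruction}
Let $c\in H^1(X,\sA_1)$. Suppose that $c\cup c=0$ in $H^2(X,\sA_2)$ and that $H^2(X,\sA_m)=0$ for $m\geq3$. Then $c$ is integrable.
\end{lemma}

\begin{proof}
The obstruction to lifting a torsor through \eqref{eq:central} lies in $H^2(X,\sA_N)$. Let $(c_{ij})$ be a \v{C}ech cocycle representing $c$. In $U_2$ we have
\[
(1+c_{ij})(1+c_{jk})(1+c_{ik})^{-1}=1+c_{ij}c_{jk}.
\]
So the first obstruction is $c\cup c$, up to sign. The others lie in groups which vanish.
\end{proof}

For elements $a,a'\in A$ of weights $n,n'$, we put $[a,a']=aa'-(-1)^{nn'}a'a$. We regard a linear form on $W^n(F)$ as a linear form on $W(F)$ which is zero in the other degrees.

\begin{defn}
Let $c\in H^1(X,\sA_1)$ have monodromy $\varphi_1\colon\pia(X)\to\sA_1$. A \emph{contraction} of $c$ is an element
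\[
(\id\otimes\lambda)(\varphi_1(\gamma))\in A_{1,n},
\]
where $F$ is a test field, $\gamma\in\pia(X)(F)$ satisfies $\varphi_1(\gamma)\in A\otimes W(F)$, and $\lambda$ is a linear form on $W^n(F)$. We denote by $\fg(c)\subset A$ the Lie superalgebra generated by the contractions of $c$.
\end{defn}

The following criterion is the main tool of the paper.

\begin{prop}\label{prop:main}
Let $c\in H^1(X,\sA_1)$ be integrable. Suppose that $\fg(c)$ contains two elements $a,b$ which are homogeneous for length and weight, have even weights, and freely generate an associative subalgebra of $A$. Then $\pia(X)$ is lawless.

More precisely, for every non-trivial word $w$ there are an integer $N$, a homomorphism $\varphi\colon\pia(X)\to U_N$, a test field $E$ and $g,h\in\pia(X)(E)$ such that $\varphi(w(g,h))\neq1$.
\end{prop}

\begin{proof}
Let $p$ and $q$ be the lengths of $a$ and $b$. Write the Magnus expansion of $w$ as
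\[
w(1+Z_1,1+Z_2)=1+\sum_{(i,j)\neq(0,0)}w_{ij}(Z_1,Z_2),
\]
where $w_{ij}$ is a non-commutative polynomial of bidegree $(i,j)$ with integer coefficients. By Magnus' theorem \cite{Mag}, some $w_{ij}$ is non-zero. Choose $(r,s)$ with $w_{rs}\neq0$ such that $d=rp+sq$ is minimal. Fix $N\geq\max(d,p,q)$, and let $\varphi\colon\pia(X)\to U_N$ be the monodromy of a lift of $c$. Its component of length one is $\varphi_1$.

Say that $e\in A_{m,n}$, with $m\leq N$, is \emph{realized} if there are a test field $F$, a loop $\gamma\in\pia(X)(F)$ and a linear form $\lambda$ on $W^n(F)$ such that
\[
\varphi(\gamma)=1+\mathbf e+(\text{terms of length}>m),\qquad(\id\otimes\lambda)(\mathbf e)=e,
\]
where $\mathbf e\in\sA_m(F)$ has its coefficients in $W(F)$. These coefficients have positive degree.

\medskip\noindent\textbf{Step 1: $a$ and $b$ are realized.}
Contractions are realized by definition. Let $e$ and $e'$ be realized by $(F,\gamma,\lambda)$ and $(F',\gamma',\lambda')$. By Definition \ref{def:coeff}(iii), we may regard $W(F)\otimes W(F')$ as a graded subspace of $W(FF')$. Every homogeneous linear form on this subspace extends to $W(FF')$.

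Suppose that $e$ and $e'$ have the same length and weight. The leading term of $\varphi(\gamma\gamma')$ is $\mathbf e+\mathbf e'$. Let $\epsilon$ denote projection to degree zero. For $\alpha\in\Lambda$, the form $\lambda\otimes\epsilon+\alpha\,\epsilon\otimes\lambda'$ sends this term to $e+\alpha e'$. So the realized elements of a given length and weight are closed under linear combinations.

Next suppose that the lengths $m,m'$ of $e,e'$ satisfy $m+m'\leq N$. The image of the commutator of $\gamma$ and $\gamma'$ is
\[
1+(\mathbf e\mathbf e'-\mathbf e'\mathbf e)+(\text{terms of length}>m+m').
\]
Write $\mathbf e=\sum e_i\otimes u_i$ and $\mathbf e'=\sum e'_j\otimes u'_j$ with homogeneous terms. The weight of $e_i$ is the degree of $u_i$, and likewise for $e'_j$. Graded commutativity therefore gives
\[
\mathbf e\mathbf e'-\mathbf e'\mathbf e=\sum_{i,j}[e_i,e'_j]\otimes u_iu'_j.
\]
The form $\lambda\otimes\lambda'$ sends this to $[e,e']$. Hence every homogeneous element of $\fg(c)$ of length at most $N$ is realized.

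\medskip\noindent\textbf{Step 2: evaluation of $w$.}
Let $(F,\gamma,\lambda)$ realize $a$ and let $(F',\delta,\mu)$ realize $b$, with leading terms $\mathbf a$ and $\mathbf b$. Let $E$ be the product of $r$ copies of $F$ and $s$ copies of $F'$. Write $\gamma_i,\mathbf a_i$ for the pullbacks of $\gamma,\mathbf a$ from the $i$-th copy of $F$, and define $\delta_j,\mathbf b_j$ in the same way. Put
\[
g=\gamma_1\cdots\gamma_r,\qquad h=\delta_1\cdots\delta_s.
\]
By the minimality of $d$, the component of length $d$ of $\varphi(w(g,h))$ is
\begin{equation}\label{eq:leading}
\sum_{ip+jq=d}w_{ij}(\mathbf a_1+\dots+\mathbf a_r,\ \mathbf b_1+\dots+\mathbf b_s).
\end{equation}
It belongs to $A\otimes W(F)^{\otimes r}\otimes W(F')^{\otimes s}$, which injects into $A\otimes\sR(E)$.

Expand \eqref{eq:leading} and apply $\id\otimes\lambda^{\otimes r}\otimes\mu^{\otimes s}$. Since $\lambda$ and $\mu$ vanish in degree zero, a product is killed unless it contains every $\mathbf a_i$ and every $\mathbf b_j$. A surviving product has length $d=rp+sq$, so it contains each of them exactly once. The forms $\lambda$ and $\mu$ are supported in even degrees, so reordering the coefficients introduces no signs. The result is
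\[
r!\,s!\;w_{rs}(a,b).
\]
This is non-zero, because $a$ and $b$ are free generators and $\Lambda$ has characteristic zero.
\end{proof}

Besides a free algebra, we will use the two algebras of the next lemma.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item[(i)] Let $A^{\rm I}=\Lambda\langle\xi,\upsilon,\zeta\rangle/(\xi^2,\upsilon^2,\zeta^2,\upsilon\zeta,\zeta\upsilon)$, with generators of weight one. Then $a=[\xi,\upsilon]$ and $b=[\xi,\zeta]$ freely generate a subalgebra.
\item[(ii)] Let $A^{\rm II}=\Lambda\langle\xi,\eta\rangle/(\xi^2)$, with $\xi$ of weight one and $\eta$ of weight two, and put $\theta=[\xi,\eta]$. Then $a=\eta$ and $b=[\theta,\theta]=2\theta^2$ freely generate a subalgebra.
\end{enumerate}
In both cases $a$ and $b$ have even weights.
\end{lemma}

\begin{proof}
Each algebra has a basis consisting of the words which contain no relation as a subword. Order the words of each length lexicographically, with $\xi$ the largest letter.

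In (i), the largest word in a monomial in $a,b$ is obtained by substituting $\xi\upsilon$ for $a$ and $\xi\zeta$ for $b$. It is a basis word, and it determines the monomial. So distinct monomials are linearly independent.

In (ii), the largest word in a monomial in $\eta,\theta$ is obtained by substituting $\xi\eta$ for $\theta$. Again it is a basis word which determines the monomial. So $\eta$ and $\theta$ are free generators, and hence so are $\eta$ and $\theta^2$.
\end{proof}

\section{Toric varieties}

Let $X$ be a smooth proper split toric variety, and let $I$ be the set of rays of its fan. Recall Cox's presentation \cite{Cox}. Let $Y\subset\A^I$ be the open subset of points whose vanishing coordinates are indexed by the rays of a cone. Then there is a torsor $Y\to X$ under a split torus $T$.

The complement of $Y$ is a union of coordinate subspaces of codimension at least two. Those of codimension two correspond to the missing edges. The variety $Y$ is $\A^1$-connected, and covering theory gives an exact sequence
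\begin{equation}\label{eq:cox}
1\to\pia(Y)\to\pia(X)\to T\to1,
\end{equation}
see \cite[Lemma~7.5, Thm.~7.8]{Mor} and \cite{AD}. We take $(1,\dots,1)$ as the base point of $Y$.

\begin{thm}\label{thm:toric}
If the missing edges of the fan are pairwise disjoint, then $\pia(X)$ is metabelian. Otherwise it is lawless.
\end{thm}

\begin{proof}
Suppose first that there are $r$ missing edges and that they are pairwise disjoint. Then $Y$ is open in $Y'=(\A^2\setminus0)^r\times\A^{|I|-2r}$, with complement of codimension at least three. Over an infinite field, such an open immersion of $\A^1$-connected smooth varieties induces an isomorphism on $\pia$ \cite[Thm.~4.1]{AD}. Hence $\pia(Y)\cong(\K_2^{MW})^r$ is abelian, and we conclude by \eqref{eq:cox}.

Now suppose that two distinct missing edges meet. Number the rays so that they are $\{0,1\}$ and $\{0,2\}$. Then $Y$ is the union of the two open sets
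\[
V=\{x_0\neq0\},\qquad V'=\{x_1x_2\neq0\}.
\]
We use the coefficient system of Example \ref{ex:milnor} and the free algebra $A=\Q\langle a,b\rangle$, with $a$ and $b$ of weight two. Let $c\in H^1(Y,\sA_1)$ be the class of the transition function
\[
\tau=a\otimes\{x_0,x_1\}+b\otimes\{x_0,x_2\}\in\sA_1(V\cap V').
\]
For a cover by two open sets there is no cocycle condition. So $1+\tau$ defines a $U_N$-torsor for every $N$, and $c$ is integrable.

Define a pointed map $\iota\colon\A^2\setminus0\to Y$ by setting $x_0=s$, $x_1=t$, and all other coordinates equal to $1$. The class $\iota^*c$ has transition function $a\otimes\{s,t\}$ for the standard cover of $\A^2\setminus0$. That cover gives an $\A^1$-equivalence $\A^2\setminus0\simeq\Sigma(\G_m\wedge\G_m)$. Under this equivalence the classifying map of $\iota^*c$ is adjoint, up to sign, to the transition function $\G_m\wedge\G_m\to\sA_1$.

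Consequently the tautological loop in $\pia(\A^2\setminus0)(k(s,t))$ has monodromy $\pm a\otimes\{s,t\}$. Since $\{s,t\}$ is a non-zero element of $W^2(k(s,t))$, the element $a$ is a contraction of $c$. Exchanging $x_1$ and $x_2$ shows that $b$ is one as well. By Proposition \ref{prop:main}, the sheaf $\pia(Y)$ is lawless. It is a subsheaf of $\pia(X)$ by \eqref{eq:cox}.
\end{proof}

\section{Application to complex varieties}

In this section $k=\C$, the coefficient system is that of Example \ref{ex:log}, and $X$ is an $\A^1$-connected smooth variety. We identify $H^1(X,\sW^1)$ with $H^2(X,\C)$ by Lemma \ref{lem:BO}(i). Contractions can now be found without writing down any loops.

\begin{lemma}\label{lem:contractions}
Let $c=\sum_i\alpha_i\otimes c_i\in H^1(X,\sA_1)$, where $\alpha_i\in A_{1,n_i}$ and the classes $c_i\in H^1(X,\sW^{n_i})$ are linearly independent. Then every $\alpha_i$ belongs to $\fg(c)$.
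\end{lemma}

\begin{proof}
Let $f$ be a linear form on $A_{1,n}$ which vanishes on all contractions of weight $n$. The monodromy $\pia(X)\to\sW^n$ of the class $\sum_{n_i=n}f(\alpha_i)c_i$ is then zero on every function field. A section of $\sW^n\subset\Omega^n$ is determined by its values at the generic points, so this monodromy is zero. By \eqref{eq:hurewicz} the class is zero. Hence $f(\alpha_i)=0$ whenever $n_i=n$, and these $\alpha_i$ lie in the span of the contractions.
\end{proof}

\begin{lemma}\label{lem:xyz}
Let $x,y,z\in H^2(X,\C)$, with $x\neq0$ and with $y,z$ linearly independent. Take $A=A^{\rm I}$, and suppose that
\[
c=\xi\otimes x+\upsilon\otimes y+\zeta\otimes z
\]
is integrable. Then $\pia(X)$ is lawless.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:main} and Lemma \ref{lem:free}(i), it is enough to show that $\fg(c)$ contains $a=[\xi,\upsilon]$ and $b=[\xi,\zeta]$. If $x,y,z$ are independent, this follows from Lemma \ref{lem:contractions}.

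Otherwise $x=\alpha y+\beta z$ with $(\alpha,\beta)\neq(0,0)$. The same lemma shows that $\fg(c)$ contains $\upsilon'=\upsilon+\alpha\xi$ and $\zeta'=\zeta+\beta\xi$. We have
\[
[\upsilon',\upsilon']=2\alpha a,\qquad[\zeta',\zeta']=2\beta b,\qquad[\upsilon',\zeta']=\beta a+\alpha b,
\]
and these three elements span the same space as $a$ and $b$.
\end{proof}

\subsection{Disjoint divisors}

\begin{prop}\label{prop:disjoint}
Let $D_0,D_1,D_2$ be effective divisors on $X$ with $D_0\cap(D_1\cup D_2)=\emptyset$. Suppose that the class of $D_0$ in $H^2(X,\C)$ is non-zero, and that the classes of $D_1$ and $D_2$ are linearly independent. Then $\pia(X)$ is lawless.
\end{prop}

\begin{proof}
Take $A=A^{\rm I}$. Its relations show that the formulas
\[
u\mapsto1+\xi\otimes d\log u,\qquad(u,v)\mapsto1+\upsilon\otimes d\log u+\zeta\otimes d\log v
\]
define homomorphisms $\G_m\to U_N$ and $\G_m^2\to U_N$. Let $P$ be the $U_N$-torsor induced from $\mathcal O(D_0)$ by the first. Let $P'$ be the one induced from $(\mathcal O(D_1),\mathcal O(D_2))$ by the second.

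The open sets $V=X\setminus(D_1\cup D_2)$ and $V'=X\setminus D_0$ cover $X$. The canonical sections of the three line bundles trivialize both $P$ and $P'$ on $V\cap V'$. Glue $P|_V$ to $P'|_{V'}$ along these trivializations. The resulting $U_N$-torsor lifts the class $\xi\otimes x+\upsilon\otimes y+\zeta\otimes z$, where $x,y,z$ are the images of the three line bundles in $H^1(X,\sW^1)$. So Lemma \ref{lem:xyz} applies.
\end{proof}

\begin{thm}\label{thm:blowup}
Suppose that $X$ is projective of dimension at least two. The blow-up of $X$ in two distinct points has lawless $\A^1$-fundamental group. If $b_2(X)\geq2$, so does the blow-up in one point.
\end{thm}

\begin{proof}
Blowing up a point preserves $\A^1$-connectedness and raises $b_2$ by one, so it suffices to prove the second assertion. The space $H^2(X,\C)$ is spanned by divisor classes. We can therefore choose two very ample divisors which have independent classes and avoid the given point. Apply Proposition \ref{prop:disjoint} to the blow-up, with $D_0$ the exceptional divisor and $D_1,D_2$ the pullbacks of these two divisors.
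\end{proof}

\subsection{Surfaces and threefolds}

\begin{prop}\label{prop:criterion}
Suppose that $X$ is projective and that $H^2(X,\sW^q)=0$ for all $q\geq3$. Then $\pia(X)$ is lawless in each of the following cases.
\begin{enumerate}
\item[(i)] There is a non-zero $x\in H^2(X,\C)$ such that multiplication by $x$ from $H^2(X,\C)$ to $H^4(X,\C)$ has a kernel of dimension at least two.
\item[(ii)] $b_3(X)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), choose independent $y,z$ with $xy=xz=0$, and let $c$ be as in Lemma \ref{lem:xyz}. The relations of $A^{\rm I}$ give
\[
c\cup c=\xi\upsilon\otimes(x\cup y)+\upsilon\xi\otimes(y\cup x)+\xi\zeta\otimes(x\cup z)+\zeta\xi\otimes(z\cup x).
\]
This is zero by Lemma \ref{lem:BO}(ii). For $m\geq3$, the sheaf $\sA_m$ is a sum of copies of $\sW^m$. So $c$ is integrable by Lemma \ref{lem:obstruction}, and Lemma \ref{lem:xyz} applies.

For (ii), take $A=A^{\rm II}$. Let $x$ be an ample class, and choose $0\neq e\in H^1(X,\sW^2)$ by Lemma \ref{lem:BO}(iii). Put $c=\xi\otimes x+\eta\otimes e$. Since $\xi^2=0$, every non-zero word of length at least two has weight at least three. Hence $H^2(X,\sA_m)=0$ for $m\geq2$, and $c$ is integrable. By Lemma \ref{lem:contractions}, $\fg(c)$ contains $\xi$ and $\eta$. We conclude by Lemma \ref{lem:free}(ii) and Proposition \ref{prop:main}.
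\end{proof}

\begin{thm}\label{thm:low}
Suppose that $X$ is projective of dimension $n\leq3$ and that $\pia(X)$ is not lawless. Then $b_3(X)=0$, $b_2(X)\leq n$, and $H^*(X,\C)$ is a complete intersection generated by $H^2(X,\C)$.
\end{thm}

\begin{proof}
For $n\leq1$, the variety is a point or $\P^1$. So let $n\in\{2,3\}$ and put $V=H^2(X,\C)$. By Lemma \ref{lem:BO}(iv), Proposition \ref{prop:criterion} applies to $X$. Thus $b_3(X)=0$, and
\begin{equation}\label{eq:ann}
\dim\{y\in V: xy=0\}\leq1\qquad\text{for all }0\neq x\in V.
\end{equation}
By \eqref{eq:BO} and duality, all the odd cohomology vanishes. By duality and the hard Lefschetz theorem, $H^*(X,\C)$ is generated by $V$.

If $n=2$, then $H^4(X,\C)$ is one-dimensional, and \eqref{eq:ann} gives $\dim V\leq2$.

Let $n=3$. For $x\in V$, let $q_x$ be the symmetric bilinear form $(y,z)\mapsto xyz$ on $V$. By Poincar\'e duality, its radical is the space appearing in \eqref{eq:ann}. Suppose that $\dim V\geq4$. The symmetric forms of corank at least two make up an irreducible closed cone of codimension three. Its inverse image under the linear map $x\mapsto q_x$ is non-empty and has codimension at most three, so it contains a non-zero vector. This contradicts \eqref{eq:ann}. Hence $\dim V\leq3$.

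It remains to prove that the cohomology ring is a complete intersection. It is an Artinian Gorenstein algebra, and such an algebra is a complete intersection when its embedding dimension is at most two. So assume that $n=\dim V=3$, and let
\[
J=\ker\bigl(\Sym^2V\to H^4(X,\C)\bigr).
\]
This is a three-dimensional space of quadratic forms on $V^*$. By duality, the linear forms on $\Sym^2V$ which vanish on $J$ are exactly the $q_x$.

If $J$ had a common zero $0\neq f\in V^*$, then $f^2$ would equal $q_x$ for some $x\neq0$. This form has corank two, contrary to \eqref{eq:ann}. So a basis of $J$ is a regular sequence, and $\Sym V/(J)$ has dimension $8$. It surjects onto $H^*(X,\C)$, which also has dimension $8$. The two algebras are therefore isomorphic.
\end{proof}

\begin{cor}\label{cor:surfaces}
Let $X$ be a smooth projective rational complex surface. If $X$ is $\P^2$ or a Hirzebruch surface, then $\pia(X)$ is metabelian. Otherwise it is lawless.
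\end{cor}

\begin{proof}
The listed surfaces are the rational surfaces with $b_2\leq2$. They are toric, and their missing edges are pairwise disjoint. Apply Theorems \ref{thm:toric} and \ref{thm:low}.
\end{proof}

\subsection{The group of complex points}

The loops used above are defined over function fields of increasing transcendence degree. Over $\C$ they can all be transported to the ground field.

\begin{cor}\label{cor:points}
In each case in which $\pia(X)$ was shown above to be lawless for a complex variety $X$, the group $\pia(X)(\C)$ is lawless.
\end{cor}

\begin{proof}
In the toric case, it suffices by \eqref{eq:cox} to treat $Y$ in place of $X$. So in all cases we may assume that Proposition \ref{prop:main} applies to $X$ itself.

Let $w$ be a non-trivial word, and take $E,g,h,\varphi$ as in that proposition. For both coefficient systems, $U_N(E)\to U_N(\overline E)$ is injective. Hence $w(g,h)\neq1$ in $\pia(X)(\overline E)$.

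The pointed variety $X$ has a model $X_0$ over a countable algebraically closed subfield $k_0\subset\C$. The formation of $\A^1$-homotopy sheaves commutes with essentially smooth base change \cite[Appendix~A]{Hoy}. Therefore
\[
\pia(X)(\overline E)=\pia(X_0)(\overline E),\qquad\pia(X)(\C)=\pia(X_0)(\C).
\]
The fields $\overline E$ and $\C$ are algebraically closed and have the same transcendence degree over $k_0$, so they are $k_0$-isomorphic. The two groups are thus isomorphic, and $w$ is not a law in $\pia(X)(\C)$.
\end{proof}

\begin{remark}
The bound $b_2\leq n$ in Theorem \ref{thm:low} is attained by $(\P^1)^n$. For threefolds that theorem gives only a necessary condition, and we do not prove its converse. Also, the loops $g,h$ in Proposition \ref{prop:main} depend on the word $w$. The method does not produce a non-abelian free subgroup of $\pia(X)(\C)$, and we do not know whether one can exist.
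\end{remark}

\end{document}
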